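\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\et}{\overline{\eta}_n}
\newcommand{\Id}{\mathsf{I}_d}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title{Sharp dimension thresholds for Gaussian approximations\\ to robust means in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Winsorized and trimmed means of $n$ heavy-tailed vectors in $\R^d$ are known to be approximately Gaussian on hyperrectangles when $\log(d)$ is a small power of $n$. We determine how large $d$ can be when every estimator is allowed and accuracy is measured relative to the size of the Gaussian error. The one-dimensional marginals are assumed to have bounded standardized moments of some order $m>2$. On hyperrectangles, a Gaussian approximation is attainable if and only if $\log(d)=o(n)$. A single estimator can be approximately Gaussian in \emph{all norms at once} if and only if $d=o(n^{\frac{m-2}{m-1}}\log n)$. Below this second threshold, an affine equivariant trimmed mean attains the Gaussian confidence radius up to a factor $1+o(1)$, uniformly over all norms and over error probabilities that are nearly exponentially small in $n$. Above it, we find the order of the unavoidable loss. Both approximations have bootstrap versions and tolerate some adversarial contamination.
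\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are i.i.d.\ in $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$. For Gaussian data, the error of the sample mean, multiplied by $\sqrt n$, has the law of $Z\sim\mathsf N_d(0,\Sigma)$. This one fact gives calibrated and minimax confidence regions in every norm, at every level and in every dimension. Two lines of research ask how much of it survives when the data have only $m>2$ moments.

The first line seeks distributional approximations on the class $\mc H$ of hyperrectangles, that is, products of $d$ closed and possibly unbounded intervals. For the sample mean it was developed by \citet{cck13,cck17,cckk22} and recently sharpened by \citet{al26}, \citet{lm26} and \citet{cckk26}. For bounded standardized coordinates, the last paper obtains the error $\E\|Z\|_\infty\log(d)/\sqrt n$ up to a factor $\sqrt{\log n}$. It also shows that the factor $\log(d)$ is needed even if $\E\|Z\|_\infty$ is bounded. Under $m$ moments, the approximation to the sample mean can fail already for polynomially growing $d$ \citep{kp24}. \citet{res24} and \citet{kp25} overcame this by trimming or winsorizing each coordinate. The latter paper, which is our starting point, allows $\log(d)=o(n^{\frac{m-2}{5m-2}})$, as does the current version of the former. \citet{ll24} obtain dimension-free bounds for robust max-statistics under moment equivalence and variance decay.

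The second line seeks estimators whose deviations are of Gaussian size \citep{cat12,dllo16,lm19a}. Sharp constants have been pursued for the Euclidean norm; see \citet{lv22}, \citet{ghp24} and arXiv:2612.09049. For a general norm, the bounds of \citet{lm19b} and \citet{dl22} involve a Rademacher complexity, which can be much larger than $\E\|Z\|$. \citet{res24} reaches $\E\|Z\|$ in the dimensions covered by his Gaussian approximation. \citet{bm25} reach the Gaussian width of a given class of functions up to a constant factor, assuming $L^4$-$L^2$ moment equivalence and approximately known $L^2$ distances. See also \citet{lm24} for direction-dependent bounds and \citet{ach26} for $\ell_p$ norms. These estimators for general norms must be told the norm, just as coordinatewise winsorization must be told the coordinates.

Two questions remain. How many prespecified means can be estimated as if the data were Gaussian? And can \emph{one} estimator, like the Gaussian sample mean, serve all norms and all confidence levels? We answer both, measuring accuracy relative to the size $\E\|Z\|$ of the Gaussian error.
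\begin{itemize}
\item[i)] On hyperrectangles, some estimator is asymptotically Gaussian if and only if
\[\log(d)=o(n).\]
No structure is imposed on $\Sigma$, and the threshold is the same for all $m>2$.
\item[ii)] Some estimator is asymptotically Gaussian in every norm if and only if
\[d=o(d_n^*),\qquad d_n^*:=n^{\frac{m-2}{m-1}}\log n.\]
The error of our estimator is then a Gaussian vector plus a remainder that is small in every direction, far into the tails. It therefore has the Gaussian confidence radius, with constant one, in every norm. For $d_n^*\le d\le n^\beta$ with $\beta<1$, the price of not knowing the norm is of exact order $(d/d_n^*)^{\frac{m-1}{2m}}$.
\end{itemize}

These results have three limitations. First, we assume $L^m$-$L^2$ moment equivalence. This is of the same type as the conditions in \citet{ll24} and \citet{bm25}, but stronger than the coordinatewise condition in \citet{kp25}. Second, approximation relative to $\E\|Z\|$ determines critical values to first order, but it is weaker than approximation in Kolmogorov distance. We deduce the latter only under additional growth conditions. Third, we do not optimize the rates of convergence below the thresholds, and we do not claim that the estimators can be computed efficiently.

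Sections~\ref{sec:chain} and~\ref{sec:all} construct the estimators for i) and ii). Section~\ref{sec:boot} treats the bootstrap, and Section~\ref{sec:phase} shows that both thresholds are sharp. All proofs are in the appendix.

\section{Gaussian approximations for chained winsorized means}\label{sec:chain}

Throughout, $n\ge3$, the dimension $d\ge2$ may depend on $n$, and limits are taken as $n\to\infty$. We write $|\cdot|$ for the Euclidean norm and for cardinality, and put $\sigma(u)=(u'\Sigma u)^{1/2}$.

\begin{assumption}\label{ass}
The vectors $X_1,\dots,X_n$ are i.i.d.\ with mean $\mu$ and positive definite covariance matrix $\Sigma$. For some $m>2$ and $\kappa\ge1$,
\[\big(\E|\ip{u}{X_1-\mu}|^m\big)^{1/m}\le\kappa\,\sigma(u)\qquad\text{for all }u\in\R^d.\]
The observed vectors $\tilde X_1,\dots,\tilde X_n$ differ from $X_1,\dots,X_n$ for at most $\et n$ indices, where $\et\ge0$ is non-random. The altered indices and values may depend on the entire sample.
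\end{assumption}

None of our constants depends on the eigenvalues of $\Sigma$. The uncontaminated case $\et=0$ is always included.

\subsection{The chained winsorized means}

Append to all vectors a coordinate with index $0$ that is identically zero. Let $e_0=0$ and let $e_1,\dots,e_d$ be the standard basis. For $A\subseteq\{0,\dots,d\}$ put $\Delta(A)=\max_{j,k\in A}\sigma(e_j-e_k)$. Let $s_1$ be the smallest integer with $2^{2^{s_1}}\ge d+1$.

A \emph{hierarchy} is a sequence of nested partitions $\mc A_0,\dots,\mc A_{s_1}$ of $\{0,\dots,d\}$ such that $\mc A_0$ has one cell, $\mc A_{s_1}$ consists of singletons, and $|\mc A_s|\le2^{2^s}$. Denote by $A_s(j)$ the cell of $\mc A_s$ containing $j$, and set
\begin{equation}\label{eq:gamma}
\pi_s(j)=\min A_s(j),\qquad \gamma=\max_j\sum_{s<s_1}2^{s/2}\Delta(A_s(j)),\qquad w=\E\|Z\|_\infty .
\end{equation}
By the majorizing measure theorem, some hierarchy has $\gamma\le\Gamma w$ with an absolute constant $\Gamma$. Finding one only requires the numbers $\sigma(e_j-e_k)$ up to constant factors. If $\et=0$ and $\log(d)=o(n)$, they can be learned from $o(n)$ held-out observations; see the proof of Theorem~\ref{thm:phase}.

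For $2k<n$, to \emph{$k$-winsorize} $n$ real numbers means to raise the $k$ smallest to the $(k+1)$th smallest, and to lower the $k$ largest to the $(k+1)$th largest. Let $\mathsf W_k$ be the mean of the result. With $x_s=2^{s+1}+\log n+\et n$ and $k_s=\lceil4x_s\rceil$, define
\[
\hat\mu_{C,j}=\sum_{s=1}^{s_1}\mathsf W_{k_s}\Big(\big(\tilde X_{i,\pi_s(j)}-\tilde X_{i,\pi_{s-1}(j)}\big)_{i\le n}\Big),\qquad S_{n,C}=\sqrt n(\hat\mu_C-\mu).
\]
Neither $m$ nor $\kappa$ enters this definition. The idea of adding robust estimates along a generic chain is due to \citet{bm25}, who bound the size of the error. Our concern is its law.

\subsection{Gaussian approximation}

For $H\in\mc H$, let $H^z$ be the set of points within $\|\cdot\|_\infty$-distance $z$ of $H$. For random vectors $U$ and $V$, let $\mathsf L(U,V)$ be the infimum of all $\zeta>0$ such that
\[
\P(U\in H)\le\P(V\in H^{\zeta w})+\zeta\quad\text{and}\quad\P(V\in H)\le\P(U\in H^{\zeta w})+\zeta\qquad\text{for all }H\in\mc H.
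\]
This L\'evy-type distance is at most one and satisfies the triangle inequality.

\begin{theorem}\label{thm:chain}
Suppose that Assumption~\ref{ass} holds, that $2k_{s_1}<n$, and that the hierarchy is non-random with $\gamma\le\Gamma w$. Then, with $C$ depending only on $m,\kappa$ and $\Gamma$,
\[
\mathsf L(S_{n,C},Z)\le C\bigg(\Big[\frac{\log(dn)}n\Big]^{\frac{m-2}{12m}}+\sqrt n\,\et^{\,1-\frac1m}\bigg).
\]
In particular, $\mathsf L(S_{n,C},Z)\to0$ whenever $\log(d)=o(n)$ and $\sqrt n\,\et^{\,1-1/m}\to0$.
\end{theorem}

Write $q_\alpha(Y)=\inf\{x:\P(Y>x)\le\alpha\}$. By \eqref{eq:quant} below, $\mathsf L(S_{n,C},Z)\to0$ implies that $q_\alpha(\|S_{n,C}\|_\infty)/q_\alpha(\|Z\|_\infty)\to1$ for each fixed $\alpha\le1/2$. Thus $e^{o(n)}$ simultaneous confidence intervals need not be wider, to first order, than for Gaussian data with the same correlations.

If the coordinates have unit variances, then $\P(|\|Z\|_\infty-x|\le z)\le4z(w+1)$ for all $x$ and $z>0$ \citep[Corollary~2.1]{cck14}. Hence
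\[
\sup_{x\in\R}\big|\P(\|S_{n,C}\|_\infty\le x)-\P(\|Z\|_\infty\le x)\big|\le Cw^2\,\mathsf L(S_{n,C},Z).
\]
For bounded $w$, the Kolmogorov distance therefore vanishes in the entire range $\log(d)=o(n)$.

Coordinatewise winsorization alters about $\log(d)$ observations in each coordinate. The resulting bias can be of order $\sqrt n(\log(d)/n)^{1-1/m}$, which may far exceed $w$. In $\hat\mu_C$, only links of small variance are winsorized heavily. To prove Theorem~\ref{thm:chain}, we first replace the winsorization by non-random truncation. We then use Lindeberg's method with a smooth maximum, but give every cell of the hierarchy its own smoothing parameter. The proof uses Assumption~\ref{ass} only for $u=e_j-e_k$.

\section{Gaussian approximations in all norms for stably trimmed means}\label{sec:all}

From now on, ``norm'' includes nonzero seminorms such as $|\ip u\cdot|$. For a norm $\|\cdot\|$, let $\sigma_*$ be the maximum of $\sigma(u)$ over its dual ball $\{u:\ip ux\le\|x\|\text{ for all }x\}$.

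\subsection{The stably trimmed mean}

Fix $\beta\in(0,1)$. For nonempty $I\subseteq\{1,\dots,n\}$, define
\[
\bar X_I=\frac1{|I|}\sum_{i\in I}\tilde X_i,\qquad V_I=\sum_{i\in I}(\tilde X_i-\bar X_I)(\tilde X_i-\bar X_I)'.
\]
For $\lambda>0$, call $I$ \emph{$\lambda$-stable} if $|I|>n^\beta$ and, in the positive semi-definite order,
\begin{equation}\label{eq:stable}
V_I\preceq(1+\lambda)V_{I\setminus J}\qquad\text{for all }J\subseteq I\text{ with }|J|\le n^\beta .
\end{equation}
Let $\hat I(\lambda)$ be a $\lambda$-stable set of maximal cardinality. Ties are broken by a fixed order of the subsets, and $\hat I(\lambda)=\{1,\dots,n\}$ if no stable set exists. Given $\eps_n>0$, put
\[
\hat\mu_T=\bar X_{\hat I(\eps_n^2\log n)},\qquad S_{n,T}=\sqrt n(\hat\mu_T-\mu).
\]
Thus $\hat\mu_T$ discards as few observations as possible, subject to no small group of the remaining ones inflating the variance too much in any direction. It is affine equivariant and involves neither a norm nor a confidence level. Selecting a well-behaved subsample goes back to \citet{rou85}. Condition \eqref{eq:stable} is an affine invariant relative of resilience \citep{scv18} and of stability \citep{dkp20}.

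\subsection{Gaussian approximation}

Define
\[
r_n=\Big(\frac d{d_n^*}\Big)^{\frac{m-1}{2m}},\qquad b_n=\frac{r_n^m}{\eps_n^{m-1}}+\eps_n\sqrt{\et n\log n}+\sqrt n\,\et^{\,1-\frac1m},\qquad\delta_n=\eps_n+b_n .
\]

\begin{theorem}\label{thm:all}
There are $c,C>0$, depending only on $m,\kappa$ and $\beta$, with the following property. Suppose that Assumption~\ref{ass} holds, $n\ge C$, $d\le n^\beta$, $\et n\le n^\beta/2$ and $\eps_n\ge n^{-c}$. Then an extension of the probability space carries $Z\sim\mathsf N_d(0,\Sigma)$ such that, for every norm and every $t\in[1,n^\beta]$,
\[
\P\Big(\|S_{n,T}-Z\|>C\eps_n\big(\E\|Z\|+\sigma_*\sqrt t\big)+C\sigma_*b_n\Big)\le Ce^{-t}.
\]
In particular, if $\et=0$ and $d=o(d_n^*)$, the choice $\eps_n=r_n\vee n^{-c}$ gives $\delta_n\le2\eps_n\to0$.
\end{theorem}

The vector $Z$ depends neither on the norm nor on $t$. The choice $\eps_n=(\log n)^{-1/2}$, that is $\lambda=1$, requires no knowledge of $m$ or $\kappa$. For $\et=0$ it gives $\delta_n\to0$ whenever $d=o(n^{\frac{m-2}{m-1}})$, so it misses the optimal range only by the logarithm. Let $\mc P_M$ be the class of all intersections of at most $M$ closed half-spaces, in arbitrary orientations.

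\begin{corollary}\label{cor:all}
In the setting of Theorem~\ref{thm:all}, let $\delta_n\le1/2$. Then, for every norm, every $\alpha\in[e^{-n^\beta/2},1/2]$ and every $M\ge2$,
\begin{align}
\bigg|\frac{q_\alpha(\|S_{n,T}\|)}{q_\alpha(\|Z\|)}-1\bigg|&\le C\delta_n\sqrt{\log(1/\delta_n)},\label{eq:ratio}\\
\sup_{A\in\mc P_M}\big|\P(S_{n,T}\in A)-\P(Z\in A)\big|&\le C\delta_n\log(M/\delta_n).\label{eq:poly}
\end{align}
\end{corollary}

By Anderson's inequality, $q_\alpha(\|Z\|)/\sqrt n$ is the minimax confidence radius for Gaussian data, even when $\Sigma$, the norm and $\alpha$ are known. According to \eqref{eq:ratio}, $\hat\mu_T$ attains it asymptotically for heavy-tailed data without knowing any of the three.

If $d\le n^{\frac{m-2}{m-1}-\xi}$ for some $\xi>0$, then $\delta_n$ can be made polynomially small, even with a small power of $n$ outliers. In that case \eqref{eq:poly} gives a Kolmogorov-type approximation over all polyhedra with up to $\exp(n^{c'})$ facets, for some $c'>0$.

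The proof of Theorem~\ref{thm:all} has three parts. First, with probability $1-Ce^{-t}$ a stable set can be obtained by deleting the outliers, the very long vectors, and only $O(t)$ further observations. Second, in a fixed direction $u$, this makes $\ip u{S_{n,T}}$ close to a scalar truncated sum whose truncation level depends on $t$. Third, we couple all these truncated sums with a single Gaussian vector. For this we obtain the sample by repeatedly halving a much larger one, and embed each halving in Brownian motion. The embedding follows \citet{emz20}. The dyadic scheme is in the spirit of \citet{kmt75}, and random swaps are also used by \citet{zhi26} to pass to Rademacher sums.

\section{Bootstrap approximations}\label{sec:boot}

Critical values require an estimate of the law of $Z$. In both settings it suffices to estimate suitable variances with small \emph{relative} error.

\subsection{Estimating $\Sigma$}

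For Section~\ref{sec:chain}, let $\mc U=\{e_j\pm e_k:0\le j,k\le d\}\setminus\{0\}$, $\bar x=\log(|\mc U|n)+\et n$ and $\bar k=\lceil4\bar x\rceil$. Let $\hat\sigma^2(u)$ be the empirical variance of the $\bar k$-winsorized values $\ip u{\tilde X_i}$. This is a winsorized variance as in \citet{kp25}, applied to sums and differences of coordinates. Let $\check\Sigma_n$ minimize $\max_{u\in\mc U}|u'\Xi u/\hat\sigma^2(u)-1|$ over positive semi-definite $\Xi$, and put $\check\Sigma_n=0$ if some $\hat\sigma(u)$ vanishes.

For Section~\ref{sec:all}, choose $\lambda_n\in(0,1/2]$ and let $\tilde\Sigma_n=n^{-1}V_{\hat I(\lambda_n)}$.

\subsection{Bootstrap consistency}

Given the data, let $\check Z\sim\mathsf N_d(0,\check\Sigma_n)$ and $\tilde Z\sim\mathsf N_d(0,\tilde\Sigma_n)$. The latter is the Gaussian multiplier bootstrap on the centered observations in $\hat I(\lambda_n)$. Laws and quantiles of $\check Z$ and $\tilde Z$ are understood conditionally on the data.

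\begin{theorem}\label{thm:boot}
Suppose that Assumption~\ref{ass} holds.
\begin{itemize}
\item[i)] If $2\bar k<n$, then with probability at least $1-5/n$, and with $C$ depending only on $m$ and $\kappa$,
\[\mathsf L(\check Z,Z)\le C\Big(\frac{\log(dn)}n+\et\Big)^{\frac{m-2}{4m}}.\]
\item[ii)] There are $c,C>0$, depending only on $m,\kappa$ and $\beta$, such that the following holds if $n\ge C$, $d\le n^\beta$, $\et n\le n^\beta/2$ and $\lambda_n\ge n^{-c}$. With probability at least $1-Ce^{-n^\beta/C}$, simultaneously for all norms, all $\alpha\in(0,1)$ and all $M\ge2$,
\[
\bigg|\frac{q_\alpha(\|\tilde Z\|)}{q_\alpha(\|Z\|)}-1\bigg|\le\lambda_n,\qquad\sup_{A\in\mc P_M}\big|\P(\tilde Z\in A)-\P(Z\in A)\big|\le C\sqrt{\lambda_n}\log M .
\]
\end{itemize}
\end{theorem}

For example, let $\delta_n\to0$ and $\lambda_n\to0$, and fix $\xi>0$. By \eqref{eq:ratio}, the ball around $\hat\mu_T$ of radius $(1+\xi)q_\alpha(\|\tilde Z\|)/\sqrt n$ then misses $\mu$ with probability at most $\alpha+Ce^{-n^\beta/C}$ for large $n$. This holds uniformly over the norms and levels in Corollary~\ref{cor:all}.

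\section{Phase transitions}\label{sec:phase}

Let $\et=0$, and let $\mc M_d$ be the class of laws on $\R^d$ satisfying Assumption~\ref{ass} with given $m$ and $\kappa$. Consider an arbitrary, possibly randomized, sequence of estimators $\hat\mu_n$, and put $S_n=\sqrt n(\hat\mu_n-\mu)$. Call it \emph{Gaussian on hyperrectangles} if $\sup_{P\in\mc M_d}\mathsf L(S_n,Z)\to0$. Call it \emph{Gaussian in every norm} if $S_n$ and $Z$ can be coupled, for each $n$ and $P$, so that
\[
\sup_{P\in\mc M_d}\ \sup_{\|\cdot\|}\ \P\big(\|S_n-Z\|>\xi\,\E\|Z\|\big)\to0\qquad\text{for every }\xi>0 .
\]

\begin{theorem}\label{thm:phase}
For every $m>2$ there are $\kappa_0,c>0$ such that the following holds for $\kappa\ge\kappa_0$.
\begin{itemize}
\item[i)] An estimator that is Gaussian on hyperrectangles exists if and only if $\log(d)=o(n)$.
\item[ii)] An estimator that is Gaussian in every norm exists if and only if $d=o(n^{\frac{m-2}{m-1}}\log n)$.
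\item[iii)] If $d_n^*\le d\le n$, then for every sequence of estimators there are laws $P_n\in\mc M_d$ and norms $\|\cdot\|_n$ such that $\P\big(\|S_n\|_n\ge c\,r_n\E\|Z\|_n\big)\ge1/2-o(1)$.
\end{itemize}
\end{theorem}

For $d_n^*\le d\le n^\beta$, Theorem~\ref{thm:all} with $\eps_n=r_n$ gives $\|S_{n,T}\|\le Cr_n(\E\|Z\|+\sigma_*\sqrt t)$ with probability at least $1-Ce^{-t}$, for every norm. The factor $r_n$ in iii) is therefore of exact order.

The obstruction behind ii) and iii) is a conflict between two directions. Suppose that about $\sqrt{d/\log n}$ observations are very long and share a small drift in a direction that cannot be learned. An estimator that ignores them is biased in that direction. An estimator that uses them is pulled toward each of them, and a suitable norm detects this. The argument is related to fingerprinting lower bounds in differential privacy \citep{buv14}.

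\appendix
\numberwithin{equation}{section}

\section{Notation and known results}

Positive constants $c$ and $C$ may change from line to line. They depend only on the parameters listed in the statement being proved. We write $\mc O$ for the set of contaminated indices and $\phi_\tau(y)=\max(-\tau,\min(y,\tau))$. If $\|y\|_{L^m}\le b$, then
\begin{equation}\label{eq:tail}
\E|y|^p\one\{|y|>\tau\}\le b^m\tau^{p-m}\qquad(0\le p\le m,\ \tau>0).
\end{equation}
Since $e^x\le1+2x$ on $[0,1]$, independent $W_i\in[0,b]$ satisfy
\begin{equation}\label{eq:pos}
\P\Big(\sum_iW_i>2\sum_i\E W_i+bt\Big)\le e^{-t}.
\end{equation}
Besides textbook inequalities, we use the following results.
\begin{itemize}
\item[(K1)] \citep[Theorem~2.4.1]{tal14} Let $(G_j)_{j\in T}$ be a finite centered Gaussian family, and equip $T$ with its $L^2$ distance. There are nested partitions with $|\mc A_0|=1$, $|\mc A_s|\le2^{2^s}$ and $\max_j\sum_s2^{s/2}\operatorname{diam}A_s(j)\le C\,\E\max_jG_j$, where $C$ is absolute. For $s\ge1$ with $2^{2^s}\ge|T|$, we may clearly take singletons.
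\item[(K2)] \citep[Theorem~6.1]{tro12} Let $A_i$ be independent $d\times d$ matrices with $0\preceq A_i\preceq b\Id$ and $\|\sum_i\E A_i^2\|_{\rm op}\le v$. Then $\P(\lambda_{\max}(\sum_i(A_i-\E A_i))\ge x)\le d\,(ev/(bx))^{x/b}$ for $x>0$.
\item[(K3)] \citep[Theorem~3.1.1]{tal95} Let $X=(X_1,\dots,X_n)$ have independent entries, and let $\P(X\in\mc E)\ge1/2$ for a compact set $\mc E$. With probability at least $1-4\cdot2^{-k}$, there are $y,z\in\mc E$ such that $X_i\in\{y_i,z_i\}$ for all but at most $k$ indices.
\item[(K4)] (Sudakov--Fernique; see \citealp{cha05}) If finite Gaussian families satisfy $\E G_j=\E G_j'$ and $\E(G_j-G_k)^2\le\E(G_j'-G_k')^2$ for all $j,k$, then $\E\max_jG_j\le\E\max_jG_j'$.
\item[(K5)] Let $G,G'$ be centered Gaussian vectors in $\R^M$, $M\ge2$, where $G$ has unit variances. Then $\P(G\le y+z)-\P(G\le y)\le Cz\sqrt{\log M}$ for $y\in\R^M$ and $z>0$ \citep[Lemma~A.1]{cck17}. If the covariance matrices differ entrywise by at most $z$, then $|\P(G\le y)-\P(G'\le y)|\le C\sqrt z\log M$ \citep[Proposition~2.1]{cckk22}.
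\end{itemize}
Finally, $\|Z\|$ is a $\sigma_*$-Lipschitz function of a standard Gaussian vector, and it dominates the absolute value of an $\mathsf N_1(0,\sigma_*^2)$ variable. By Gaussian isoperimetry, $|q_\alpha(\|Z\|)-q_{\alpha'}(\|Z\|)|\le\sigma_*|\Phi^{-1}(\alpha)-\Phi^{-1}(\alpha')|$, with $\Phi$ the standard normal distribution function. Hence, for $\alpha\le1/2$ and $|\delta|\le1/2$,
\begin{equation}\label{eq:quant}
q_\alpha(\|Z\|)\ge c\big(\E\|Z\|+\sigma_*\sqrt{\log(1/\alpha)}\big),\qquad|q_{\alpha(1+\delta)}(\|Z\|)-q_\alpha(\|Z\|)|\le C\sigma_*|\delta| .
\end{equation}

\section{Preparatory lemmas}

The first lemma is a multiscale Lindeberg principle. Its proof replaces the smooth maximum of \citet{cha05} and \citet{cck13} by the nested logit function of \citet{mcf78}. Cells at different levels are regarded as distinct objects.

\begin{lemma}\label{lem:nested}
Let $\mc A_0=\{T\},\mc A_1,\dots,\mc A_{s_1}$ be nested partitions of a finite set $T$, ending in singletons, with $|\mc A_s|\le2^{2^s+1}$. Let $Y_1,Y_2,\dots$ be i.i.d., bounded and centered in $\R^T$, and let $G$ be centered Gaussian with the same covariance. Suppose that positive numbers $\Delta_A$ and $\theta_s$ satisfy $\theta:=\sum_{s<s_1}\theta_s\le1$ and
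\[
\|Y_{1,j}-Y_{1,k}\|_{L^2}\le\Delta_A,\qquad|Y_{1,j}-Y_{1,k}|\le\theta_s\sqrt n\,2^{-s/2}\Delta_A\qquad(j,k\in A\in\mc A_s,\ s<s_1).
\]
Put $\bar\gamma=\max_j\sum_{s<s_1}2^{s/2}\Delta_{A_s(j)}$. Then, for an absolute constant $C$ and all $h\in\R^T$,
\[
\Big|\E\max_j\Big(h_j+n^{-1/2}\sum_{i\le n}Y_{i,j}\Big)-\E\max_j(h_j+G_j)\Big|\le C\theta^{1/3}\bar\gamma .
\]
\end{lemma}

\begin{proof}
Let $\delta=\theta^{1/3}$, and let $b_A=2^{s/2}/(\delta\Delta_A)$ for $A\in\mc A_s$, $s<s_1$. At level $s_1$ put $F_{\{j\}}(x)=x_j+h_j$. Going upward, put $F_A=b_A^{-1}\log\sum_Be^{b_AF_B}$, where $B$ runs over the children of $A$, and let $F=F_T$. By induction over the levels,
\begin{equation}\label{eq:soft}
0\le F(x)-\max_j(x_j+h_j)\le\max_j\sum_{s<s_1}\frac{\log|\mc A_{s+1}|}{b_{A_s(j)}}\le C\delta\bar\gamma .
\end{equation}

Consider the random descent from the root that moves from $A$ to its child $B$ with probability $e^{b_A(F_B(x)-F_A(x))}$. Let $p(A)$ be the probability of visiting $A$, and $p(j|A)$ the probability of ending at $j$ when starting from $A$. The derivative of $F_A$ in direction $y$ is $\sum_jp(j|A)y_j$. Its second derivative is the average of the second derivatives of the children, plus $b_A$ times the variance of their first derivatives. Therefore
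\[
D^2F(x)[y,y]=\frac12\sum_Ab_A\sum_{j,j',k,k'\in A}\omega_A\,(y_j-y_{j'})(y_k-y_{k'}),
\]
where $A$ runs over the cells of level less than $s_1$ and
\[
\omega_A=p(A)\,p(j|A)\,p(j'|A)\,p(k|B_j)\,p(k'|B_{j'}).
\]
Here $B_j$ is the child of $A$ that contains $j$. The weights $\omega_A$ sum to $p(A)$ over $j,j',k,k'$.

Let $N=2^ln$ with $l\ge0$, and let $y$ be either $Y_1/\sqrt N$ or $(Y_1+Y_2)/\sqrt{2N}$. If $x$ is replaced by $x+zy$ with $z\in[0,1]$, then $F_B-F_A$ changes by at most $\max_{j,k\in A}|y_j-y_k|$. Summing along a path, each of the five factors of $\omega_A$ changes by a factor in $[e^{-\chi},e^{\chi}]$, where $\chi=2^{(1-l)/2}\theta/\delta\le\sqrt2$. Moreover, $\E|(y_j-y_{j'})(y_k-y_{k'})|\le\Delta_A^2/N$. For non-random $x$, Taylor's formula thus gives
\[
\Big|\E F(x+y)-F(x)-\tfrac12\E D^2F(x)[y,y]\Big|\le\frac{C\chi}N\sum_Ab_Ap(A)\Delta_A^2\le\frac{C\chi\bar\gamma}{N\delta}.
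\]
The two choices of $y$ have the same covariance. Exchanging them $N$ times shows that $\E F(N^{-1/2}\sum_{i\le N}Y_i)$ changes by at most $C2^{-l/2}\theta\bar\gamma/\delta^2$ when $N$ is doubled. As $l\to\infty$ this expectation tends to $\E F(G)$, by the finite-dimensional central limit theorem and because $F$ is Lipschitz. Sum over $l$ and use \eqref{eq:soft}.
\end{proof}

In Lemmas~\ref{lem:unif}, \ref{lem:subset} and~\ref{lem:couple} we assume that Assumption~\ref{ass} holds with $\mu=0$ and $\Sigma=\Id$, that $d\le n^\beta$, and that $n\ge C$. Constants depend only on $m,\kappa$ and $\beta$. These lemmas concern the uncontaminated sample, whose scatter matrices we denote by $V_I^0$.

\begin{lemma}\label{lem:unif}
Let $\tau_0=n^{(1-\beta)/8}$. With probability at least $1-2e^{-n^\beta}$,
\begin{itemize}
\item[i)] $\sum_{i\le n}\min(\ip u{X_i}^2,\tau_0^2)\le(1+n^{-c})n$ for all unit vectors $u$;
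\item[ii)] $\sum_{i\in I}X_iX_i'\succeq V_I^0\succeq(1-n^{-c})n\Id$ for all $I$ with $|I^c|\le n^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\phi=\phi_{\tau_0}$ and $y_i=\ip u{X_i}$. For $p=1,2$, the function $\phi^p$ is $2\tau_0$-Lipschitz, vanishes at zero, and is bounded by $\tau_0^2$. By symmetrization and contraction,
\[\sup_{|u|=1}\Big|\frac1n\sum_i\phi^p(y_i)-\E\phi^p(y_1)\Big|\]
has expectation at most $C\tau_0\sqrt{d/n}$. By the bounded differences inequality, it is at most $C\tau_0^2n^{(\beta-1)/2}$ with probability at least $1-e^{-n^\beta}$. By \eqref{eq:tail}, $|\E\phi(y_1)|+|\E\phi^2(y_1)-1|\le C\tau_0^{2-m}$. This proves i). For ii), note that
\[
u'V_I^0u=\frac1{2|I|}\sum_{i,j\in I}(y_i-y_j)^2\ge\sum_{i\in I}\phi^2(y_i)-\frac1{|I|}\Big(\sum_{i\in I}\phi(y_i)\Big)^2 .
\]
Each sum on the right differs from the sum over all $i\le n$ by at most $\tau_0^2n^\beta\le n^{1-c}$.
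\end{proof}

\begin{lemma}\label{lem:subset}
There is $c_0>0$ such that the following holds for $\lambda\ge n^{-c_0}$ and $t\in[1,n^\beta]$. The number $k_\lambda:=n(d/(\lambda n))^{m/2}$ is at most $n^{\beta-c}$, and with probability at least $1-7e^{-t}$ there is a set $I$ with
\[|I^c|\le C(k_\lambda+t)\qquad\text{and}\qquad\sum_{i\in I}X_iX_i'\preceq(1+\lambda)n\Id .\]
\end{lemma}

\begin{proof}
The bound on $k_\lambda$ holds for small $c_0$ because $m>2$. Let $q=m\wedge4$ and $c_1=(1-\beta)(q-2)/4$. Put $R^2=c_1\lambda n/16$ and $A_i=X_iX_i'\one\{|X_i|\le R\}$. Minkowski's inequality gives $\||X_1|\|_{L^m}\le\kappa\sqrt d$. Hence $n\P(|X_1|>R)\le Ck_\lambda$, and H\"older's inequality gives, for unit $u$,
\[
u'\E A_1^2u\le R^{4-q}\,\E|X_1|^{q-2}\ip u{X_1}^2\le\kappa^qR^2(d/R^2)^{q/2-1}.
\]
Apply (K2) with $b=R^2$ and $x=\lambda n/8$. For small $c_0$ we have $ev/(bx)\le n^{-c_1}$, while $x/b=2/c_1$. Thus $\sum_iA_i\preceq(1+\lambda/8)n\Id$ with probability at least $1-1/n$.

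With probability tending to one, at most $n^\beta$ of the $|X_i|$ exceed $R$, and Lemma~\ref{lem:unif}~ii) holds with $(7+\beta)/8$ in place of $\beta$. Let $\mc E$ be a compact set of samples, of probability at least $1/2$, on which these three events occur. Put $k_0=2n/\tau_0^2=2n^{(3+\beta)/4}$. On $\mc E$, every $J$ with $|J|\le k_0$ satisfies $\sum_{i\notin J}A_i\succeq(1-n^{-c})n\Id$. For small $c_0$, it follows that $\sum_{i\in J}A_i\preceq(\lambda n/4)\Id$.

By (K3), with probability at least $1-4e^{-t}$ there are two samples in $\mc E$ and a set $B$ with $|B|\le2t$ such that each $X_i$, $i\notin B$, is the $i$th entry of one of them. Let $I=\{i\notin B:|X_i|\le R\}$. By \eqref{eq:pos}, $|I^c|\le C(k_\lambda+t)$ outside a further event of probability $e^{-t}$. Splitting $J$ between the two samples gives
\[\sum_{i\in J}X_iX_i'\preceq(\lambda n/2)\Id\qquad\text{for all }J\subseteq I\text{ with }|J|\le k_0 .\]
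On the event of Lemma~\ref{lem:unif}~i), this applies to $J=\{i\in I:|\ip u{X_i}|>\tau_0\}$ for every unit $u$. Therefore $\sum_{i\in I}\ip u{X_i}^2\le(1+n^{-c}+\lambda/2)n\le(1+\lambda)n$.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $L\ge d$ be an integer, $\delta\in(0,1/2]$, and let $a_1,\dots,a_N\in\R^d$ satisfy
\begin{equation}\label{eq:frame}
\Big\|\sum_{i\notin J}a_ia_i'-\Id\Big\|_{\rm op}\le\delta^2\qquad\text{whenever }|J|\le L .
\end{equation}
Then independent uniform signs $\xi_1,\dots,\xi_N$ can be coupled with $Z\sim\mathsf N_d(0,\Id)$ so that, for an absolute constant $C$, all unit $u$ and all $t\in[1,L]$,
\[\P\Big(\Big|\sum_i\xi_i\ip u{a_i}-\ip uZ\Big|>C\delta^{1/4}\sqrt t\Big)\le Ce^{-t}.\]
\end{lemma}

\begin{proof}
Note that \eqref{eq:frame} forces $N>L\ge d$. Let $B=(B_1,\dots,B_N)$ be a standard Brownian motion, $T_i$ the exit time of $B_i$ from $(-1,1)$, and $\xi_i=B_i(T_i)$. Put $p(s)=\P(T_1\ge s)$, so that $\int_0^\infty p=\E T_1=1$. Let $A_s$ be the $d\times N$ matrix with columns $a_i\one\{T_i\ge s\}$, and let $Q_s=A_sA_s'$. By a measurable choice of polar decomposition, $A_s=Q_s^{1/2}O_s$ with $O_s$ predictable and $O_sO_s'=\Id$. Then
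\[
\sum_i\xi_ia_i=\int_0^\infty Q_s^{1/2}O_s\,dB(s),\qquad Z:=\int_0^\infty\sqrt{p(s)}\,O_s\,dB(s)\sim\mathsf N_d(0,\Id),
\]
where the law of $Z$ follows from L\'evy's characterization.

We claim that the event $\Omega=\{\sup_s\|Q_s-p(s)\Id\|_{\rm op}\le C\delta\}$ has probability at least $1-e^{-L}$. Fix a unit vector $v$, put $c_i=\ip v{a_i}^2$, and let $J$ index the $L$ largest $c_i$. By \eqref{eq:frame}, $\sum_{i\in J}c_i\le2\delta^2$. Hence $c_i\le2\delta^2/L$ for $i\notin J$, and $\sum_{i\notin J}c_i^2\le4\delta^2/L$. Furthermore,
\[
\sup_s|v'Q_sv-p(s)|\le3\delta^2+\sup_s\Big|\sum_{i\notin J}c_i\big(\one\{T_i\ge s\}-p(s)\big)\Big| .
\]
By symmetrization and L\'evy's maximal inequality, the last supremum has expectation at most $C\delta/\sqrt L$. By the bounded differences inequality, it exceeds $C\delta$ with probability at most $e^{-4L}$. A union bound over a $1/4$-net of the sphere with at most $9^d$ points proves the claim.

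Let $s_0=\delta^{-1/2}$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, the martingale $\int u'(Q_s^{1/2}-\sqrt{p(s)}\Id)O_s\,dB(s)$ has quadratic variation at most $C\delta s_0=C\sqrt\delta$ at time $s_0$ on $\Omega$. The exponential inequality for continuous martingales bounds this part as required.

Two terms remain. The first is $\sum_{i:T_i>s_0}\ip u{a_i}(\xi_i-B_i(s_0))$. Given the paths up to $s_0$, its summands are independent and centered, with ranges of length $2|\ip u{a_i}|$. On $\Omega$ we have $u'Q_{s_0}u\le p(s_0)+C\delta\le C\sqrt\delta$, so Hoeffding's inequality applies. The second is $\int_{s_0}^\infty\sqrt{p(s)}\,u'O_s\,dB(s)$, which is centered normal with variance at most $\E T_1^2/s_0\le C\sqrt\delta$.
\end{proof}

For a unit vector $u$ and $t\in[1,n]$, put
\[
\tau_t=(n/t)^{\frac14+\frac1{2m}},\qquad f_{u,t}(x)=\phi_{\tau_t}(\ip ux),\qquad\G_nf=n^{-1/2}\sum_{i\le n}\big(f(X_i)-\E f(X_i)\big).
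\]
The exponent lies strictly between $1/m$ and $1/2$. Hence, for $t\le n^\beta$,
\begin{equation}\label{eq:tau}
\tau_t^2t\le n^{1-c},\qquad n\tau_t^{-m}\le n^{-c}t,\qquad\sqrt n\,\tau_t^{1-m}\le n^{-c}\sqrt t .
\end{equation}

\begin{lemma}\label{lem:couple}
The sample can be coupled with $Z\sim\mathsf N_d(0,\Id)$ so that, for all unit $u$ and all $t\in[1,n^\beta]$,
\[\P\big(|\G_nf_{u,t}-\ip uZ|>Cn^{-c}\sqrt t\big)\le Ce^{-t}.\]
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\ell=\lceil\log_2n\rceil$, and start from an i.i.d.\ sample $X^{(\ell)}$ of size $2^\ell n$. For $l=\ell,\dots,1$, we pass from an i.i.d.\ sample $X^{(l)}$ of size $2N$ to one of size $N=2^{l-1}n\in[n,n^2]$, as follows.

The vectors $D_i=(X^{(l)}_{2i-1}-X^{(l)}_{2i})/\sqrt2$ are i.i.d., centered and isotropic, and satisfy Assumption~\ref{ass} with $\sqrt2\kappa$. Put $\beta'=(3+\beta)/4$ and $L=\lfloor N^{\beta'}/2\rfloor$. Apply Lemmas~\ref{lem:unif} and~\ref{lem:subset} to the $D_i$, with exponent $\beta'$, $\lambda=N^{-c_0}$ and $t=2n^\beta$. With probability at least $1-9e^{-2n^\beta}$, they yield a set $I$ with $|I^c|\le L$ such that $a_i=N^{-1/2}D_i\one\{i\in I\}$ satisfy \eqref{eq:frame} with $\delta=n^{-c}$.

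If such a set exists, take the first in a fixed order, and generate $(\xi,Z_l)$ by Lemma~\ref{lem:rad} from a fresh Brownian motion. Otherwise generate uniform signs $\xi$ and a standard Gaussian $Z_l$ independently. Let $X_i^{(l-1)}$ equal $X^{(l)}_{2i-1}$ if $\xi_i=1$, and $X^{(l)}_{2i}$ otherwise.

Given all earlier variables, $\xi$ is uniform and $Z_l$ is standard Gaussian. Hence $X^{(l-1)}$ is again an i.i.d.\ sample, and $Z_1,\dots,Z_\ell$ are independent. With a further independent standard Gaussian vector $Z_*$, set
\[Z=2^{-\ell/2}Z_*+\sum_{l=1}^\ell2^{-l/2}Z_l\sim\mathsf N_d(0,\Id).\]
The required coupling is the joint law of $X^{(0)}$ and $Z$.

\emph{Error bound.} Fix $f=f_{u,t}$, and let $\G^{(l)}f$ be its centered and normalized sum over $X^{(l)}$. At level $l$, put $g_i=(f(X^{(l)}_{2i-1})-f(X^{(l)}_{2i}))/\sqrt2$ and $R_l=N^{-1/2}\sum_i\xi_ig_i$. Then $\G^{(l-1)}f=(\G^{(l)}f+R_l)/\sqrt2$, and so
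\begin{equation}\label{eq:halving}
\G^{(0)}f-\ip uZ=2^{-\ell/2}\big(\G^{(\ell)}f-\ip u{Z_*}\big)+\sum_{l=1}^\ell2^{-l/2}\big(R_l-\ip u{Z_l}\big).
\end{equation}
By Bernstein's inequality and \eqref{eq:tau}, the first term is at most $C\sqrt{t/n}$ in absolute value with probability at least $1-Ce^{-t}$.

Fix $l$ and let $t'=t+l\le2n^\beta$. The following bounds hold outside an event of probability $Ce^{-t'}$. Let $J$ index the pairs with a member $x$ such that $|\ip ux|>\tau_t$. By \eqref{eq:pos} and $n\ge\sqrt N$,
\[|J|\le CNn^{\beta-1}+t'\le CN^{(1+\beta)/2}\le L.\]
The number $g_i$ lies between $0$ and $\ip u{D_i}$, and it equals $\ip u{D_i}$ for $i\notin J$. By \eqref{eq:frame},
\[\sum_{i\in I}\big(N^{-1/2}g_i-\ip u{a_i}\big)^2\le\sum_{i\in J}\ip u{a_i}^2\le2\delta^2.\]
With $a=N^{(1-\beta')/4}$, \eqref{eq:tail}, \eqref{eq:pos} and \eqref{eq:tau} also give
\[
\sum_{i\notin I}g_i^2\le La^2+\sum_{i\le N}g_i^2\one\{|g_i|>a\}\le La^2+CNa^{2-m}+2\tau_t^2t'\le Cn^{-c}N .
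\]
Hoeffding's inequality, conditionally on $X^{(l)}$, now yields $|R_l-\sum_i\xi_i\ip u{a_i}|\le Cn^{-c}\sqrt{t'}$. Together with Lemma~\ref{lem:rad}, this gives $|R_l-\ip u{Z_l}|\le Cn^{-c}\sqrt{t+l}$ with probability at least $1-Ce^{-t-l}$. Insert these bounds into \eqref{eq:halving} and sum over $l$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chain}}

Put $\nu=(\log(dn)/n)^{1/2-1/m}$. Since $\mathsf L\le1$, we may assume that $\nu$ is below any fixed constant and that $\sqrt n\,\et^{\,1-1/m}\le1$. Then $\et\le n^{-1/2}$ and $2^{s_1}\le C\log d\le Cn$. It follows that, for $1\le s\le s_1$,
\begin{equation}\label{eq:xs}
\begin{gathered}
(x_s/n)^{\frac12-\frac1m}\le C\sqrt\nu,\qquad\sum_{s=1}^{s_1}(x_s/n)^{\frac12-\frac1m}\le C,\\
\sqrt n\,(x_s/n)^{1-\frac1m}\le C2^{s/2}\big(\sqrt\nu+\sqrt n\,\et^{\,1-\frac1m}\big).
\end{gathered}
\end{equation}

\emph{Step 1: linearization.} By translation equivariance, let $\mu=0$. For $s\ge1$ and $B\in\mc A_s$ with parent $A$, put
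\[U_{i,B}=X_{i,\min B}-X_{i,\min A},\qquad\tau_B=\kappa\Delta(A)(n/x_s)^{1/m},\qquad\bar U_{i,B}=\phi_{\tau_B}(U_{i,B})-\E\phi_{\tau_B}(U_{i,B}).\]
Then $\P(|U_{1,B}|>\tau_B)\le x_s/n$. By \eqref{eq:pos} and $\sum_{s\ge1}2^{2^s}e^{-x_s}\le1/n$, with probability at least $1-1/n$ every cell $B\in\mc A_s$, $s\ge 1$, has at most $3x_s$ indices with $|U_{i,B}|>\tau_B$.

On this event, at most $k_s$ of the corresponding observed differences lie outside $[-\tau_B,\tau_B]$. All winsorized values therefore lie in this interval. They agree with $\phi_{\tau_B}(U_{i,B})$ except at the contaminated indices and the $2k_s$ extreme ones. By \eqref{eq:tail}, $|\E\phi_{\tau_B}(U_{1,B})|\le\tau_Bx_s/n$. Hence the winsorized mean of the link differs from $n^{-1}\sum_i\bar U_{i,B}$ by at most $C\Delta(A)(x_s/n)^{1-1/m}$.

Let $Y_{i,j}=\sum_{s=1}^{s_1}\bar U_{i,A_s(j)}$ and $W=n^{-1/2}\sum_iY_i$. By \eqref{eq:xs}, with probability at least $1-1/n$,
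\begin{equation}\label{eq:lin}
\|S_{n,C}-W\|_\infty\le C\big(\sqrt\nu+\sqrt n\,\et^{\,1-1/m}\big)\gamma .
\end{equation}

\emph{Step 2: expected distances.} By \eqref{eq:tail}, $\|U_{1,B}-\bar U_{1,B}\|_{L^2}\le\kappa\Delta(A)(x_s/n)^{1/2-1/m}$. If $j,k\in A\in\mc A_s$, the first $s$ links of $j$ and $k$ coincide, and the untruncated links telescope. Using \eqref{eq:xs} and $x_s\ge2^s$, we get
\[
\|Y_{1,j}-Y_{1,k}\|_{L^2}\le C\Delta(A),\qquad|Y_{1,j}-Y_{1,k}|\le C\Delta(A)(n/2^s)^{1/m}.
\]
Apply Lemma~\ref{lem:nested} to the variables $\pm Y_{i,j}$, indexed by $\{0,\dots,d\}\times\{\pm1\}$. At levels $s\ge1$ use the cells $A\times\{1\}$ and $A\times\{-1\}$. Take $\theta_s=(2^s/n)^{1/2-1/m}$, so that $\theta\le C\nu$, and let $\Delta_A$ decrease to $C\Delta(A)$. The conditions at the root hold because $Y_{i,0}=0$.

The $\|\cdot\|_\infty$-distance from $x$ to $H=\prod_j[a_j,b_j]$ is $D_H(x)=\max_j\max(0,x_j-b_j,a_j-x_j)$. This is a maximum of the form in the lemma, and unbounded intervals follow by a limit. Thus $|\E D_H(W)-\E D_H(G)|\le C\nu^{1/3}\gamma$, where $G$ is centered Gaussian with the covariance of $Y_1$.

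Now replace the family $(U_{1,B},\bar U_{1,B})_B$ by a centered Gaussian family with the same covariance. Summing along the chains gives versions of $Z$ and $G$ with $Z_j-G_j=\sum_sN_{A_s(j)}$. Here $N_B$ is centered normal with standard deviation at most $C\sqrt\nu\,\Delta(A)$, where $A$ is the parent of $B$. Since $|\mc A_s|\le2^{2^s}$, a union bound shows that the maximum over all $s$ and $B\in\mc A_s$ of $2^{-s/2}|N_B|/\|N_B\|_{L^2}$ has bounded expectation (with $0/0=0$). So $\E\|Z-G\|_\infty\le C\sqrt\nu\gamma$, and
\[\sup_{H\in\mc H}|\E D_H(W)-\E D_H(Z)|\le C\nu^{1/3}w .\]

\emph{Step 3: probabilities.} For $z>0$, the function $(D_H-D_{H^z})/z=\min(D_H/z,1)$ lies between the indicators of the complements of $H^z$ and of $H$. Taking $z=\sqrt\zeta\,w$ shows that, for all integrable $U$ and $V$,
\begin{equation}\label{eq:toL}
\sup_{H\in\mc H}|\E D_H(U)-\E D_H(V)|\le\zeta w\quad\Longrightarrow\quad\mathsf L(U,V)\le2\sqrt\zeta .
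\end{equation}
Hence $\mathsf L(W,Z)\le C\nu^{1/6}$, and \eqref{eq:lin} completes the proof.\qed

\section{Proofs for Section~\ref{sec:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By affine equivariance, let $\mu=0$ and $\Sigma=\Id$. Put $\lambda=\eps_n^2\log n$ and $\hat I=\hat I(\lambda)$. We use Lemmas~\ref{lem:unif}, \ref{lem:subset} and~\ref{lem:couple} and \eqref{eq:tau} with $(1+\beta)/2$ in place of $\beta$, so that all $t\in[1,16n^\beta]$ are allowed. Draw $Z$, given the uncontaminated sample, from the coupling of Lemma~\ref{lem:couple}.

We choose the exponent in the condition $\eps_n\ge n^{-c}$ last. It is taken so small that Lemma~\ref{lem:subset} applies with $\lambda/2$, that $k_\lambda=o(n^\beta)$, and that each term $n^{-c}$ below is at most $\min(\eps_n,\lambda,1)/4$. Fix $t\in[1,16n^\beta]$. In Steps 1 and 2, all statements hold outside an event of probability $Ce^{-t}$.

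\emph{Step 1: few observations are discarded.} Take $I$ from Lemma~\ref{lem:subset} with $\lambda/2$, and let $I_1=I\setminus\mc O$. Then $|I_1^c|\le C(k_\lambda+t+\et n)\le Cn^\beta$. By Lemma~\ref{lem:unif}~ii), every $J\subseteq I_1$ with $|J|\le n^\beta$ satisfies
\[
V_{I_1}\preceq(1+\lambda/2)n\Id\preceq(1+\lambda)(1-n^{-c})n\Id\preceq(1+\lambda)V_{I_1\setminus J}.
\]
So $I_1$ is $\lambda$-stable. Consequently $\hat I$ is $\lambda$-stable and $|\hat I^c|\le|I_1^c|$.

\emph{Step 2: one direction.} Fix a unit vector $u$. Let $f=f_{u,t}$ and $E=\{i:|\ip u{X_i}|>\tau_t\}$. By \eqref{eq:tau}, $\E|E|\le n^{-c}t$, and hence $\E n^{c|E|}\le\exp(n^c\E|E|)\le e^t$. Markov's inequality gives $|E|\le Ct/\log n$.

Let $J=\hat I\cap(E\cup\mc O)$ and $I'=\hat I\setminus J$. Then
\[|J|\le Ct/\log n+\et n\le n^\beta,\qquad|I'^c|\le k:=C(k_\lambda+t+\et n)\le Cn^\beta.\]
For $i\in I'$ we have $\ip u{\tilde X_i}=f(X_i)$. So \eqref{eq:pos} and \eqref{eq:tau} give $u'V_{I'}u\le\sum_{i\le n}f^2(X_i)\le3n$. If $J\neq\emptyset$, the analysis of variance identity and stability yield
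\[
\frac{|\hat I||I'|}{|J|}\ip u{\bar X_{\hat I}-\bar X_{I'}}^2\le u'(V_{\hat I}-V_{I'})u\le3\lambda n .
\]
In all cases, therefore,
\begin{equation}\label{eq:remove}
\sqrt n\,|\ip u{\bar X_{\hat I}-\bar X_{I'}}|\le\sqrt{12\lambda|J|}\le C\eps_n\big(\sqrt t+\sqrt{\et n\log n}\big).
\end{equation}

Next,
\[
\sqrt n\ip u{\bar X_{I'}}=\frac n{|I'|}\Big(\G_nf+\sqrt n\,\E f(X_1)-n^{-1/2}\sum_{i\notin I'}f(X_i)\Big).
\]
Here $n/|I'|\le1+Cn^{\beta-1}$, and $|\G_nf|\le C\sqrt t$ by Bernstein's inequality. By \eqref{eq:tail} and \eqref{eq:tau}, $\sqrt n|\E f(X_1)|\le Cn^{-c}\sqrt t$. With $a=(n/k)^{1/m}$, \eqref{eq:tail} and \eqref{eq:pos} give
\[
\sum_{i\notin I'}|f(X_i)|\le ka+\sum_{i\le n}|f(X_i)|\one\{|f(X_i)|>a\}\le Cn(k/n)^{1-1/m}+\tau_tt .
\]
Now $\sqrt n(k_\lambda/n)^{1-1/m}=r_n^m\eps_n^{1-m}$, while $\sqrt n(t/n)^{1-1/m}+\tau_tt/\sqrt n\le Cn^{-c}\sqrt t$. Combining these bounds with \eqref{eq:remove} and Lemma~\ref{lem:couple}, we obtain, for all $u\in\R^d$ and $t\in[1,16n^\beta]$,
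\begin{equation}\label{eq:dir}
\P\big(|\ip u{S_{n,T}-Z}|>C|u|(\eps_n\sqrt t+b_n)\big)\le Ce^{-t}.
\end{equation}

\emph{Step 3: any norm.} Fix a norm and $t\in[1,n^\beta]$, and put $g=\E\|Z\|\le\sigma_*\sqrt d$. A $1/2$-net $T$ of the dual ball, in its own gauge, can be chosen with $|T|\le5^d$. It satisfies $\|x\|\le2\max_{u\in T}\ip ux$. Let $s_-\le s_+$ be the smallest integers with $2^{s_-}\ge t+(g/\sigma_*)^2$ and $2^{s_+}\ge t+3d$.

Take the partitions of $T$ from (K1), with singletons at level $s_+$, and let $\pi_s(u)$ be a fixed representative of $A_s(u)$. Then
\[
\sum_{s=s_-+1}^{s_+}2^{s/2}|\pi_s(u)-\pi_{s-1}(u)|\le Cg,\qquad\sum_{s=s_-+1}^{s_+}|\pi_s(u)-\pi_{s-1}(u)|\le C2^{-s_-/2}g\le C\sigma_* .
\]
For $s_-\le s\le s_+$, apply \eqref{eq:dir} with $2^{s+1}\le16n^\beta$ in place of $t$. At $s=s_-$ apply it to the vectors $\pi_s(u)$, and at $s>s_-$ to the vectors $\pi_s(u)-\pi_{s-1}(u)$. There are at most $2^{2^s}$ vectors at level $s$, so the total failure probability is at most $Ce^{-t}$. Adding the bounds along each chain gives
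\[\max_{u\in T}\ip u{S_{n,T}-Z}\le C\eps_n(g+\sigma_*\sqrt t)+C\sigma_*b_n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Apply Theorem~\ref{thm:all} with $t=\log(C/(\alpha\delta_n))$, which lies in $[1,n^\beta]$. By \eqref{eq:quant}, we get $\P(\|S_{n,T}-Z\|>z)\le\alpha\delta_n$ for $z=C\delta_n\sqrt{\log(1/\delta_n)}\,q_\alpha(\|Z\|)$. Hence
\[q_{\alpha(1+\delta_n)}(\|Z\|)-z\le q_\alpha(\|S_{n,T}\|)\le q_{\alpha(1-\delta_n)}(\|Z\|)+z,\]
and \eqref{eq:ratio} follows from \eqref{eq:quant}.

For \eqref{eq:poly}, write $A=\{x:\ip{u_l}x\le y_l\text{ for }l\le M\}$ with $\sigma(u_l)=1$. Apply Theorem~\ref{thm:all} to $\|x\|=\max_l|\ip{u_l}x|$ with $t=\log(e/\delta_n)$. Outside an event of probability $C\delta_n$, we get $\|S_{n,T}-Z\|\le C\delta_n\sqrt{\log(M/\delta_n)}$. Now use the first part of (K5).
\end{proof}

\section{Proofs for Section~\ref{sec:boot}}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
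i) Let $\mu=0$ and $\bar\nu=(\bar x/n)^{1/2-1/m}$, which we may assume to be small. Fix $u\in\mc U$, and put $y_i=\ip u{X_i}/\sigma(u)$ and $\tau=\kappa(n/\bar x)^{1/m}$. As in Step~1 of the proof of Theorem~\ref{thm:chain}, with probability at least $1-e^{-\bar x}$ the rescaled winsorized values lie in $[-\tau,\tau]$ and differ from $\phi_\tau(y_i)$ at no more than $3\bar k$ indices. The two empirical variances then differ by at most $C\tau^2\bar x/n\le C\bar\nu^2$.

We have $\E\phi_\tau^4(y_1)\le\tau^2$. By Bernstein's inequality and \eqref{eq:tail}, with probability at least $1-4e^{-\bar x}$ the averages of $\phi_\tau(y_i)$ and $\phi_\tau^2(y_i)$ are within $C\bar\nu$ of $0$ and $1$. By a union bound, with probability at least $1-5/n$,
\begin{equation}\label{eq:var}
\max_{u\in\mc U}|\hat\sigma^2(u)/\sigma^2(u)-1|\le C\bar\nu .
\end{equation}
Since $\Sigma$ competes in the definition of $\check\Sigma_n$, also $|u'\check\Sigma_nu/\sigma^2(u)-1|\le C\bar\nu$ on $\mc U$. By (K4), $\E D_H(\check Z)$ lies between $\E D_H((1-C\bar\nu)Z)$ and $\E D_H((1+C\bar\nu)Z)$. Both are within $C\bar\nu w$ of $\E D_H(Z)$, so \eqref{eq:toL} gives the claim.

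ii) Let $\mu=0$ and $\Sigma=\Id$. Run Step~1 of the proof of Theorem~\ref{thm:all} with $\lambda=\lambda_n$ and $t=n^\beta/C$, where $C$ is so large that $|I_1^c|\le n^\beta$. Let $I'=\hat I(\lambda_n)\cap I_1$. Then $|\hat I(\lambda_n)\setminus I'|\le n^\beta$ and $|I'^c|\le2n^\beta$. Stability and Lemmas~\ref{lem:unif} and~\ref{lem:subset} give
\[
(1-\lambda_n)n\Id\preceq V_{I'}\preceq V_{\hat I(\lambda_n)}\preceq(1+\lambda_n)V_{I'}\preceq(1+\lambda_n)(1+\lambda_n/2)n\Id .
\]
Thus $(1-\lambda_n)\Sigma\preceq\tilde\Sigma_n\preceq(1+2\lambda_n)\Sigma$. The first claim follows from Anderson's inequality, and the second from (K5).
\end{proof}

\section{Proofs for Section~\ref{sec:phase}}

\begin{proof}[Proof of Theorem~\ref{thm:phase}~i)]
\emph{Sufficiency.} Let $\log(d)=o(n)$, and hold out $n_0=\lceil\sqrt{n\log(dn)}\rceil=o(n)$ observations. By \eqref{eq:var}, with probability tending to one they estimate all $\sigma(e_j-e_k)$ within a factor of two. Choose the hierarchy that minimizes the estimated value of $\gamma$ in \eqref{eq:gamma}. On that event, (K1) gives $\gamma\le\Gamma w$ with an absolute $\Gamma$. Apply Theorem~\ref{thm:chain}, conditionally, to the other $n-n_0$ observations. Their scaled error is $O_{\P}(w)$ in the supremum norm, so replacing $\sqrt{n-n_0}$ by $\sqrt n$ changes it by $o_{\P}(w)$. All of this is uniform over $\mc M_d$.

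\emph{Necessity.} Suppose that $\log(d)\ge x^2n/2$ along a subsequence, for some $x\in(0,1)$. Choose constants with
\[x-\log(1+x)<g_1<g_2<x^2/2,\]
and let $d'=\lfloor e^{g_2n}\rfloor\le d$. Under $P_0$, let all coordinates be independent. The first $d'$ are exponential with mean one, and the others are $\mathsf N_1(0,1/d)$. Obtain $P_j$, for $j\le d'$, by making coordinate $j$ exponential with mean $1+x$. By the Marcinkiewicz--Zygmund inequality, these laws belong to $\mc M_d$ if $\kappa_0$ is large. For all of them, $w\le C\sqrt n$.

Let $\Lambda_j$ be the likelihood ratio of $P_j^n$ with respect to $P_0^n$. Under $P_j^n$, we have $n^{-1}\log\Lambda_j\to x-\log(1+x)$ in probability. Hence $\E_0\Lambda_j\one\{\Lambda_j>e^{g_1n}\}\to0$. Under $P_0^n$ the $\Lambda_j$ are i.i.d., and the average of $\Lambda_j\one\{\Lambda_j\le e^{g_1n}\}$ over $j\le d'$ has variance at most $e^{g_1n}/d'\to0$. Therefore the total variation distance between $P_0^n$ and the uniform mixture of the $P_j^n$ tends to zero.

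Let $\hat\mu_n$ be Gaussian on hyperrectangles. The hyperrectangle $\{z:|z_j|\le n^{1/4}\}$ shows that $\hat\mu_{n,j}\to1+x$ in probability under $P_j$, uniformly in $j$. So $\max_{j\le d'}(\hat\mu_{n,j}-1)\ge x-o_{\P}(1)$ under the mixture, and hence under $P_0$. But under $P_0$ we have $\P(\max_{j\le d'}Z_j\le\sqrt{2g_2n})\to1$, which forces $\max_{j\le d'}(\hat\mu_{n,j}-1)\le\sqrt{2g_2}+o_{\P}(1)$. This contradicts $\sqrt{2g_2}<x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}~ii) and iii)]
Sufficiency in ii) follows from Theorem~\ref{thm:all}, with $\beta>\frac{m-2}{m-1}$ and $t\to\infty$ slowly.

For the lower bounds, pass to a subsequence along which $r_n\ge r_0>0$. We may assume $d\le n$. Otherwise, use the construction below in the first $n$ coordinates, and fill the others with independent standard normals, which only act as extra randomization. Fix $\vartheta\in(0,1]$ and set
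\[k=\vartheta\sqrt{d/\log n},\qquad p=k/n,\qquad a=p^{-1/m},\qquad N=\lceil n^m\rceil .\]
Then $k\to\infty$, $k=o(\sqrt d)$, and
\begin{equation}\label{eq:scales}
\sqrt n\,pa=\vartheta^{1-1/m}r_n,\qquad a\sqrt{d/n}=\vartheta^{-1/m}r_n\sqrt{\log n}.
\end{equation}

\emph{A random law.} Draw $v\sim\mathsf N_d(0,\Id/d)$ and $g_1,\dots,g_N\sim\mathsf N_d(0,\Id)$ independently. Put $G_l=v+g_l$ and
\[P=(1-p)\,\mathsf N_d(0,\Id)+\frac pN\sum_{l=1}^N\delta_{aG_l}.\]
The mean of $P$ is $\mu=pa(v+\bar g)$, where $\bar g$ is the average of the $g_l$. With probability tending to one,
\begin{equation}\label{eq:good}
0.9\le|v|\le1.1,\quad|\bar g|\le0.1,\quad\max_l|G_l|\le2\sqrt d,\quad\sup_{|u|=1}\frac1N\sum_l|\ip u{g_l}|^m\le C .
\end{equation}
The first three bounds follow from Gaussian concentration, since $d/\log n\to\infty$. For the last, Chevet's inequality bounds the expectation of $\sup_{|u|=1}(\sum_l|\ip u{g_l}|^m)^{1/m}$ by $\sqrt d+CN^{1/m}$, and this supremum is a $1$-Lipschitz function of $(g_l)_l$.

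Since $pa^m=1$, on \eqref{eq:good} we have $\|\ip u{X_1}\|_{L^m}\le C|u|$ and $\Id/2\preceq\Sigma\preceq C\Id$. Here $C$ depends only on $m$. So $P\in\mc M_d$ if $\kappa_0$ is large.

\emph{The dichotomy.} Sample from $P$ by first drawing a mixture label for each observation. Let $\mc J\subseteq\{1,\dots,N\}$ be the set of atoms drawn. Then $|\mc J|\le2k$ with probability tending to one. Condition on the labels, the sample and the randomization of the estimator. The conditional law of $v$ is Gaussian with mean $(d+|\mc J|)^{-1}\sum_{l\in\mc J}G_l$. By symmetry, with probability at least $1/2$,
\begin{equation}\label{eq:post}
\ip v{\hat\mu_n}\le\frac1{d+|\mc J|}\sum_{l\in\mc J}\ip{G_l}{\hat\mu_n}.
\end{equation}
Assume \eqref{eq:good}, \eqref{eq:post} and $|\mc J|\le2k$. Put $u_0=-v/|v|$ and $u_l=G_l/|G_l|$. Note that $\ip v\mu\ge0.7pa$ and $|\mu|\le1.2pa$.

If $\ip v{\hat\mu_n}\le pa/2$, then $\ip{u_0}{S_n}\ge\sqrt n\,pa/6$. Otherwise, \eqref{eq:post} gives some $l$ with $\ip{G_l}{\hat\mu_n}\ge dpa/(4k)=ad/(4n)$. For large $n$, $\ip{G_l}\mu\le2.4\sqrt d\,ka/n\le ad/(8n)$. Hence $\ip{u_l}{S_n}\ge a\sqrt{d/n}/16$.

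By averaging and \eqref{eq:scales}, there is a non-random realization of $(v,g_1,\dots,g_N)$ satisfying \eqref{eq:good} for which
\begin{equation}\label{eq:dich}
\P\bigg(\ip{u_0}{S_n}\ge\frac{\vartheta^{1-1/m}r_n}{16}\quad\text{or}\quad\max_{1\le l\le N}\frac{\ip{u_l}{S_n}}{\sqrt{\log n}}\ge\frac{r_n}{16\,\vartheta^{1/m}}\bigg)\ge\frac12-o(1).
\end{equation}

\emph{Conclusion.} Let $\|x\|_\circ=\max_{1\le l\le N}|\ip{u_l}x|/\sqrt{\log n}$. For some $C_1$ depending only on $m$, we have $\E\|Z\|_\circ\le C_1$, $\P(\|Z\|_\circ>C_1)\to0$ and $\sigma(u_0)\le C_1$. Taking $\vartheta=1$ and $\|x\|_n=|\ip{u_0}x|\vee\|x\|_\circ$ in \eqref{eq:dich} proves iii).

Finally, suppose that $\hat\mu_n$ is Gaussian in every norm. Choose $\vartheta$ so small that $r_0/(16\vartheta^{1/m})>2C_1$, and put $b=\vartheta^{1-1/m}r_0/16$. The norm $\|\cdot\|_\circ$ shows that the second event in \eqref{eq:dich} has probability $o(1)$. The norm $|\ip{u_0}\cdot|$ shows that the first has probability at most $1-\Phi(b/(2C_1))+o(1)$. Since $b>0$ is fixed, this contradicts \eqref{eq:dich}, and necessity in ii) follows.
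\end{proof}

\end{document}
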